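# Undecidability of a Single Identity in Two Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study universal first-order sentences that consist of one equation and one inequation. Wirsing showed that their satisfiability is undecidable for six variables. We lower this number to two, using one binary function symbol and no constants. The equation can be fixed, so a single two-variable identity can have an undecidable equational theory.

We also determine, for every signature and every number of variables, whether it is decidable that a single identity has a nontrivial model, or a nontrivial finite model. Both problems are undecidable exactly if there is a symbol of arity at least two, together with either three variables, or two variables and a constant.

## 1 Introduction

The classical decision problem asks which syntactic classes of first-order sentences have decidable satisfiability [5]. One of its standard parameters is the number of atomic subformulas [8]. With equality and function symbols, two atoms already give undecidability: Wirsing [18] proved this for the sentences

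$$\forall x_1\dots\forall x_6\,(s\approx t\ \wedge\ u\not\approx v),$$

for both unrestricted and finite satisfiability (see also [5]). With one variable, the same class contains the word problem for one-relation monoids, a long-standing problem surveyed in [14]. Here we ask what happens in between.

Equational logic has a closely related question: does a given identity have a model with more than one element? Undecidability results of this kind go back to Perkins [15]. McKenzie [10] showed that the existence of a nontrivial *finite* model is undecidable for a single identity. By contrast, Austin [2] proved that a two-variable identity in one binary operation has a nontrivial finite model whenever it has a nontrivial model.

The difficulty in saving variables is to merge several axioms into one. The classical single-axiom constructions [7, 17] reserve variables for recovering a cancellation law, and use further variables for the axioms to be merged. With two variables there is no room for this separation.

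We obtain the following results:

- We give a two-variable identity that yields a cancellation law and also prescribes the value of an arbitrary one-variable term (Section 3). Inside that term we can compute with commutators of permutations.
- We show that satisfiability of $\forall x\forall y\,(t\approx x\wedge u\not\approx v)$ is undecidable for one binary symbol and no constants, even for a fixed $t$ (Section 4). This settles unrestricted satisfiability in Wirsing's class for every number of variables except one.
- We classify the nontrivial-model problem and its finite version by signature and number of variables (Section 5). The construction also shows that finite satisfiability in Wirsing's class is undecidable for three variables, and for two variables with a constant.

We know of no earlier undecidability result for these problems with a single two-variable identity.

Several ingredients are known. Deducing invertibility from overlaps is standard for one-relation monoids [1]. Commutators are used as logical gates by Maurer and Rhodes [9] and by Barrington [3]. Section 4 combines one group relation with a property that propagates along chosen words, which resembles Gray's construction for one-relator inverse monoids [6]. The reduction to one binary symbol uses universal terms in the sense of McNulty [11].

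## 2 Preliminaries

### 2.1 Terms and Identities

An *identity* $s\approx t$ is a universally quantified equation. An algebra is *nontrivial* if it has at least two elements. A *magma* is an algebra with one binary operation, written $x\cdot y$.

A term $t(x)$ denotes a map on every algebra. Juxtaposition is composition of maps, with the rightmost map applied first, and on terms it is substitution for $x$. A *positive word* in some maps is a composite that uses no inverses. We put $S(x)=x\cdot x$.

### 2.2 Groups

We write $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. Section 5 relies on two published results, whose input is a finite presentation of a group $G$ and a word $w$.

- It is undecidable whether $w\neq1$ in $G$ (Novikov [13], Boone [4]).
- It is undecidable whether $w\neq1$ in some finite quotient of $G$ (Slobodskoi [16]).

### 2.3 Grid Programs

A *grid program* has predicates $Q_1,\dots,Q_m$ and finitely many clauses

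$$Q_{j_1}(z+v_1)\wedge\dots\wedge Q_{j_l}(z+v_l)\to Q_i(z),\qquad l\ge1,\quad v_1,\dots,v_l\in\mathbb Z^2. \tag{1}$$

Its *solution* $(L_1,\dots,L_m)$ is the least tuple of subsets of $\mathbb Z^2$ that satisfies all clauses and has $(0,0)\in L_1$.

**Lemma 1.** *There is a grid program for which $\{n\in\mathbb N\mid (n,0)\in L_2\}$ is undecidable.*

*Proof.* By Minsky [12], there is a two-counter machine for which it is undecidable, given $n$, whether $(q_0,n,0)$ leads to the halting configuration $(q_h,0,0)$.

Take predicates $O,Z_1,Z_2,P_1,P_2$ and one predicate per state, with $Q_1=O$ and $Q_2=q_0$. Let $e_1,e_2$ be the unit vectors. For $i=1,2$ take the clauses

$$O(z)\to Z_i(z),\quad Z_i(z-e_{3-i})\to Z_i(z),\quad Z_i(z-e_i)\to P_i(z),\quad P_i(z-e_i)\to P_i(z).$$

On $\mathbb N^2$, the predicates $Z_i$ and $P_i$ then say that counter $i$ is zero and positive, respectively.

Add $O(z)\to q_h(z)$. For an increment of counter $i$ from $q$ to $q'$, add $q'(z+e_i)\to q(z)$. For an instruction that moves from $q$ to $q'$ on zero, and otherwise decrements and moves to $q''$, add

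$$Z_i(z)\wedge q'(z)\to q(z),\qquad P_i(z)\wedge q''(z-e_i)\to q(z).$$

For $z\in\mathbb N^2$, induction on derivations and on computations shows that $q(z)$ is derivable iff $(q,z)$ leads to $(q_h,0,0)$. ∎

## 3 Cancellation from a Single Identity

Both reductions use the same kind of identity. Fix terms $N(y,x)$ and $b(y)$, and write

$$N_y(x)=N(y,x),\qquad M_y(x)=N_y(N_{b(y)}(x)),\qquad M(x)=M_x(x).$$

**Definition 2.** An algebra is *normal* if $M$ is a permutation and $M_u=M$ for every element $u$. For a term $\Phi(x)$, let $E(\Phi)$ be the identity

$$M\bigl(M_y\bigl(\Phi(M(x))\bigr)\bigr)\approx x .$$

The variable $y$ does not occur in $\Phi$. This allows us to derive normality without knowing anything about $\Phi$.

**Lemma 3 (Splitting).** *An algebra satisfies $E(\Phi)$ iff it is normal and $\Phi=M^{-3}$.*

*Proof.* The identity says that $M M_u\Phi M=\mathrm{id}$ for every $u$. The two conditions clearly imply this.

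Conversely, $M$ is the leftmost and the rightmost factor, so it is surjective and injective. Hence $M_u\Phi=M^{-2}$ for all $u$. Given $z$, the choice $u=\Phi(z)$ yields $M(\Phi(z))=M^{-2}(z)$. Thus $\Phi=M^{-3}$, and $M_u=M^{-2}\Phi^{-1}=M$. ∎

Terms can only express positive words in the maps $N_u$. In a normal algebra we can nevertheless express their inverses, up to a power of $M$.

A *formal word* is an unreduced expression $\omega=N_{u_1}^{e_1}\cdots N_{u_k}^{e_k}$, where the $u_i$ are terms and $e_i=\pm1$. Products, inverses and commutators of formal words are formed without cancelling. Let $K(\omega)$ be the number of negative exponents, and let $m_i$ be the number of those before position $i$. For a term $z$, define the term

$$\langle\omega\rangle(z)=N_{b^{j_1}(u_1)}\bigl(\cdots N_{b^{j_k}(u_k)}(z)\cdots\bigr),\qquad j_i=\begin{cases}2m_i&\text{if }e_i=1,\\ 2m_i+1&\text{if }e_i=-1.\end{cases}$$

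**Lemma 4 (Evaluating formal words).** *In a normal algebra every $N_u$ is a permutation. Under every assignment of the variables, $\omega$ therefore denotes a permutation, and*

$$\langle\omega\rangle(z)=\omega\bigl(M^{K(\omega)}(z)\bigr).$$

*Proof.* Since $N_uN_{b(u)}=M$, every $N_u$ is surjective and every $N_{b(u)}$ is injective. So $N_{b(u)}$ is a permutation, and hence so is $N_u$.

We get $N_{b(u)}=N_u^{-1}M$, and by induction

$$N_{b^{2m}(u)}=M^{-m}N_uM^{m},\qquad N_{b^{2m+1}(u)}=M^{-m}N_u^{-1}M^{m+1}.$$

The $i$-th factor of $\langle\omega\rangle$ is thus $M^{-m_i}N_{u_i}^{e_i}M^{m_{i+1}}$, where $m_1=0$ and $m_{k+1}=K(\omega)$. The product telescopes. ∎

**Example 5.** Let $\omega=[N_sN_t^{-1},N_uN_v^{-1}]$. If $s=t$ *or* $u=v$ holds under some assignment, then $\omega$ is the identity map, and $\langle\omega\rangle(z)=M^4(z)$. Either equation makes all four subscripts disappear, however large they are.

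## 4 Satisfiability with Two Variables

By Example 5, a disjunction of conditions on $x$ can reduce the equation $\Phi=M^{-3}$ to a short equation $r(x)=x$. The set $Y$ of fixed points of $r$ will have two roles. It carries an action of a group that contains $\mathbb Z^2$, and its images under further permutations represent the predicates of a grid program.

### 4.1 Construction

Fix the program of Lemma 1. We first use a binary symbol $\cdot$, unary symbols $a,c,f,g_1,\dots,g_m$, and further binary symbols $\sigma_{i,t}$. Put

$$N_y(x)=a(y)\cdot x,\qquad b(y)=c(a(y)),\qquad h=g_1\cdots g_m\,f\,g_m\cdots g_1 .$$

For $1\le j\le m$, split the word $h$ as $h=\gamma_j\delta_j$, where $\gamma_j=g_1\cdots g_j$.

For an integer $K\ge5$, to be fixed below, let $r=hM^3hM^K$. Regarding $h$ and $M$ as abstract generators, consider the group $H=\langle h,M\mid r\rangle$. With $\beta=hM^3$ it has the presentation $\langle\beta,M\mid\beta^2=M^{3-K}\rangle$, an amalgamated product of two infinite cyclic groups.

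The element $\beta^2$ is central and has infinite order. The element $\beta M$ has infinite order in $H/\langle\beta^2\rangle\cong\mathbb Z/2*\mathbb Z/(K-3)$. Hence these two elements generate a subgroup that we identify with $\mathbb Z^2$.

In $H$ we have $h^{-1}=M^3hM^K$ and $M^{-1}=hM^3hM^{K-1}$. So for each $v\in\mathbb Z^2$ we can compute a positive word $w_v$ in $h,M$ that represents $h^{-1}v$. Each $w_v$ is also a term.

For a term $s$, we abbreviate two equations:

$$\mathsf Y(s):\ \ r(s)\approx s,\qquad\qquad \mathsf{Seed}(s):\ \ s\cdot\bigl(a(c(s))\cdot s\bigr)\approx M(s).$$

**Definition 6 (Triggers).** The *triggers* are the following lists of equations in the variable $x$:

- the four one-element lists $\mathsf Y(h(x))$, $\ \mathsf Y(M(x))$, $\ \mathsf{Seed}(x)$ and $\mathsf{Seed}(\gamma_1(x))$;
- for each clause (1), the list
$$\mathsf Y(\gamma_i(x)),\quad \mathsf Y(\delta_{j_1}w_{v_1}\gamma_i(x)),\quad\dots,\quad \mathsf Y(\delta_{j_l}w_{v_l}\gamma_i(x)).$$

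Number the triggers $1,\dots,\ell$, and let $p_{i,t}\approx q_{i,t}$ be the equations of trigger $i$. Define

$$\Delta_i=\prod_t N_{\sigma_{i,t}(x,\,p_{i,t})}\,N^{-1}_{\sigma_{i,t}(x,\,q_{i,t})},\qquad \omega=[\dots[[\Delta_1,\Delta_2],\Delta_3],\dots,\Delta_\ell].$$

The number $K(\omega)$ is at least $5$ and depends only on the lengths of the lists. We can therefore set $K=K(\omega)$ without circularity. Finally, let

$$\Theta(x)=\langle\omega\rangle(x),\qquad \Phi=h\,\Theta\,h .$$

### 4.2 Soundness and Completeness

**Proposition 7 (Soundness).** *If $v\in L_j$, then every model of $E(\Phi)$ satisfies $\mathsf Y(\delta_jw_v(a(x)))$ for all $x$.*

*Proof.* By Lemma 3 the model is normal and $h\Theta h=M^{-3}$. So $h$ is a permutation, and $\Theta=h^{-1}M^{-3}h^{-1}$. The word $h$ begins and ends with $g_1$, so $g_1$ is a permutation. Removing it and repeating the argument shows that all $g_j$, and hence all $\gamma_j$, are permutations.

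Let $Y=\{x\mid r(x)=x\}$. If all equations of trigger $i$ hold at $x$, then $\Delta_i$ and $\omega$ are the identity map. By Lemma 4 we then have $M^K(x)=h^{-1}M^{-3}h^{-1}(x)$. Hence:

$$\text{if some trigger holds at }x,\text{ then }x\in Y. \tag{2}$$

By the first two triggers, $h^{-1}$ and $M^{-1}$ restrict to injective maps $Y\to Y$. Their composite $M^{-K}h^{-1}M^{-3}h^{-1}$ is the identity on $Y$. If a composite of injective maps is bijective, then so is each factor. Thus $h$ and $M$ permute $Y$, and $H$ acts on $Y$. For $z\in Y$ and $v\in\mathbb Z^2$ this gives

$$\delta_jw_v(z)=\delta_jh^{-1}(vz)=\gamma_j^{-1}(vz). \tag{3}$$

Now let $z_0=a(u)$ for any element $u$. The left side of $\mathsf{Seed}(z_0)$ is $M_u(z_0)$, so this equation holds. The third and fourth triggers give $z_0\in Y$ and $\gamma_1^{-1}(z_0)\in Y$. Put

$$L'_j=\{v\in\mathbb Z^2\mid\gamma_j^{-1}(vz_0)\in Y\}.$$

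Then $(0,0)\in L'_1$. Suppose that the premises of a clause (1) hold in these sets at a point $v$. By (3), the trigger of this clause holds at $x=\gamma_i^{-1}(vz_0)$, so $v\in L'_i$ by (2). Therefore $L_j\subseteq L'_j$ for all $j$, and (3) yields the claim. ∎

**Proposition 8 (Completeness).** *There is a countably infinite model of $E(\Phi)$ in which, whenever $v\notin L_j$, the equation $\mathsf Y(\delta_jw_v(a(x)))$ fails for all $x$.*

*Proof sketch.* We take copies of $H$, which form $Y$ and carry the solution of the program, together with copies of a free group. At a point outside $Y$, every trigger has a false equation. There the symbols $\sigma_{i,t}$ can give each $\Delta_i$ any finitary permutation as its value, which we use to obtain the required value of $\Theta$. The full proof is in Appendix A. ∎

### 4.3 One Binary Symbol

It remains to reduce the signature. We include a proof of the required instance of the method of universal terms [11].

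**Lemma 9 (Universal terms).** *For $i\ge1$ let $\tau_i(x,y)=(x\cdot S(x))\cdot(y\cdot S^{i+1}(y))$. Given binary operations $f_1,\dots,f_n$ on a countably infinite set, there is a magma on this set in which $\tau_i$ denotes $f_i$ for all $i\le n$.*

*Proof.* Identify the set with $X=\mathbb Z\times\mathbb N\times\mathbb N$, and let $s$ add $1$ to the first coordinate. Choose bijections $e_i\colon X\to\{0\}\times\{i\}\times\mathbb N$. Define

$$x\cdot x=s(x),\qquad x\cdot s^{i+1}(x)=e_i(x)\ \ (i\ge0),\qquad e_0(x)\cdot e_i(y)=f_i(x,y)\ \ (1\le i\le n),$$

and all other products arbitrarily. No product is defined twice, because $s$ has no periodic points and the factors in the last case lie in different $s$-orbits. ∎

**Theorem 10 (Two variables).** *There is a magma identity $t(x,y)\approx x$ for which both of the following are undecidable, given magma terms $u(x)$ and $v(x)$:*

1. *whether $\forall x\forall y\,(t\approx x\wedge u\not\approx v)$ is satisfiable;*
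2. *whether $t\approx x$ implies $u\approx v$.*

*Proof.* Number the symbols of Section 4.1. Replace the $i$-th symbol by $\tau_i(x,y)$ if it is binary, and by $\tau_i(x,x)$ if it is unary. This introduces no variables. It turns $E(\Phi)$ into an identity $t\approx x$, and $\mathsf Y(\delta_2w_{(n,0)}(a(x)))$ into an equation $u_n\approx v_n$.

Every magma that satisfies $t\approx x$ is a model of $E(\Phi)$ under these derived operations. So if $(n,0)\in L_2$, then $t\approx x$ implies $u_n\approx v_n$ by Proposition 7. If $(n,0)\notin L_2$, then Proposition 8 and Lemma 9 give a model of $t\approx x$ in which $u_n(x)\ne v_n(x)$ for all $x$. Now apply Lemma 1. ∎

## 5 Nontrivial and Finite Models

With a constant available, we can use Lemma 3 in a second way. It makes $\Phi$ injective, so we can force an equation $c\approx d$ between ground terms by arranging that $\Phi(c)=\Phi(d)$ in every normal algebra. Such equations store a group presentation in a table, and the variable $y$ selects a relator.

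### 5.1 Construction

Let a finitely presented group $G$ and a word $w$ be given. We may assume that $G=\langle\Sigma\mid\varepsilon,R\rangle$, where:

- $\varepsilon\in\Sigma$ is a letter, and $s\mapsto\bar s$ is an involution of $\Sigma$ that fixes $\varepsilon$;
- $R\subseteq\Sigma^4$ is closed under cyclic shifts, and contains $s\bar s\varepsilon\varepsilon$ and $s\varepsilon\bar s\varepsilon$ for every $s\in\Sigma$;
- $w=s_1\cdots s_n$ is a positive word of even length.

To reach this form, add generators for inverses and for prefixes of relators, and pad with $\varepsilon$.

We now use the signature $\{\cdot,o\}$, where $o$ is a constant. Let $F=\{p,q,b,\rho_1,\rho_2\}$. List the disjoint union $\mathcal N=\{o\}\cup F\cup\Sigma\cup R\cup\{g\}$ as $\nu_0=o,\nu_1,\nu_2,\dots$. Its members are *named* by the ground terms

$$\underline{\nu_0}=o,\qquad \underline{\nu_{i+1}}=o\cdot\underline{\nu_i}.$$

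For $f\in F$ we abbreviate $\underline f\cdot z$ by $f(z)$. This defines $b(y)$, and we put

$$N_y(x)=p(y)\cdot(q(y)\cdot x).$$

**Definition 11 (Gluing and collapsing terms).** For ground terms $c,d$ and $j=1,2$, let

$$\alpha_j=N_{\rho_j(x)}N^{-1}_{\rho_j(c)},\qquad \beta_j=N_{\underline g}\,N_{\rho_j(x)}N^{-1}_{\rho_j(d)}\,N^{-1}_{\underline g}.$$

The *gluing term* for $c,d$ is

$$\Psi_{c,d}(x)=\langle[\alpha_1,\beta_1]\rangle(\rho_1(c))\ \cdot\ \langle[\alpha_2,\beta_2]\rangle(\rho_2(c)).$$

Let $u=\underline{s_1}\cdot(\underline{s_2}\cdot(\cdots(\underline{s_n}\cdot\underline\varepsilon)))$, and let $v$ be obtained from $u$ by replacing each $\underline{s_i}$ with $\underline\varepsilon$. With $\xi_j=N_{\rho_j(x)}N_uN_v^{-1}N^{-1}_{\rho_j(x)}$, the *collapsing term* is

$$\Omega(x)=\langle\xi_1\rangle(\underline g)\cdot\langle\xi_2\rangle(\underline g).$$

**Lemma 12.** *In a normal algebra, $\Psi_{c,d}(c)=\Psi_{c,d}(d)$. If moreover $u=v$, then $\Omega$ is constant.*

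*Proof.* At $x=c$ each $\alpha_j$ is the identity map, and at $x=d$ each $\beta_j$ is. By Lemma 4, the gluing term has the value $M^6(\rho_1(c))\cdot M^6(\rho_2(c))$ in both cases. If $u=v$, then each $\xi_j$ is the identity map, so $\Omega(x)=M^2(\underline g)\cdot M^2(\underline g)$ for all $x$. ∎

For $r=sts't'\in R$, put $r'=s't'st$. The *table equations* are

$$p(\underline r)\approx\underline s,\qquad q(\underline r)\approx\underline t,\qquad b(\underline r)\approx\underline{r'}\qquad(r\in R).$$

List them as $c_1\approx d_1,\dots,c_k\approx d_k$, and define

$$\Phi_0(x)=x,\qquad \Phi_i=\Psi_{\Phi_{i-1}(c_i),\,\Phi_{i-1}(d_i)}\ \Phi_{i-1},\qquad \Phi=\Omega\,\Phi_k .$$

We write $E_{G,w}$ for the identity $E(\Phi)$. It has two variables and is computable from the presentation and $w$.

### 5.2 Soundness and Completeness

**Proposition 13 (Soundness).** *If $X$ is a nontrivial model of $E_{G,w}$, then there is a homomorphism $\chi\colon G\to\mathrm{Sym}(X)$ with $\chi(w)\ne1$.*

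*Proof.* By Lemma 3, $X$ is normal and $\Phi$ is a permutation. Lemma 12 gives $\Phi_i(c_i)=\Phi_i(d_i)$, and hence $\Phi(c_i)=\Phi(d_i)$. So all table equations hold.

Put $\lambda_s(z)=\underline s\cdot z$. For $r=sts't'\in R$, the table equations for $r$ and $r'$ give

$$\lambda_s\lambda_t\lambda_{s'}\lambda_{t'}=N_{\underline r}N_{b(\underline r)}=M. \tag{4}$$

Every letter begins some word of $R$ and ends some word of $R$. So every $\lambda_s$ is a permutation.

Comparing (4) for $\bar ss\varepsilon\varepsilon$ and $\bar s\varepsilon s\varepsilon$ shows that $\lambda_\varepsilon$ commutes with $\lambda_s$. The word $\varepsilon\varepsilon\varepsilon\varepsilon$ gives $M=\lambda_\varepsilon^4$. Therefore $\chi(s)=\lambda_s\lambda_\varepsilon^{-1}$ defines a homomorphism on $G$.

Suppose $\chi(w)=1$. Then $\lambda_{s_1}\cdots\lambda_{s_n}=\lambda_\varepsilon^n$, so $u=v$. By Lemma 12 the permutation $\Phi$ is constant, which contradicts nontriviality. ∎

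For the converse we build a model in which $o$ is also definable without constants. Let $\kappa(z)=S^4(z)\cdot S^5(z)$.

**Proposition 14 (Completeness).** *Let $w\ne1$ in a quotient $Q$ of $G$. Then $E_{G,w}$ has a model in which $u\ne v$ and $\kappa(z)=o$ for all $z$. If $Q$ is finite, the model is finite.*

*Proof sketch.* The letters act as in $Q$, and $M$ is the identity map. The maps $\rho_1,\rho_2$ split each element into two digits, which multiplication recombines. The map $N_e$ is a transposition whenever $e$ is a digit. The two factors of a gluing or collapsing term then return the two digits of $x$, so $\Phi=\mathrm{id}$. The full proof is in Appendix B. ∎

Let $E'_{G,w}$ be obtained from $E_{G,w}$ by replacing $o$ with $\kappa(z)$, where $z$ is a new variable. This is a magma identity in three variables.

**Theorem 15.** *Each of $E_{G,w}$ and $E'_{G,w}$ has a nontrivial model iff $w\ne1$ in $G$. Each has a nontrivial finite model iff $w\ne1$ in some finite quotient of $G$.*

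*Proof.* A model of $E'_{G,w}$ becomes a model of $E_{G,w}$ when we put $o=\kappa(z_0)$ for any element $z_0$. So Proposition 13 gives all implications from left to right, since $\chi$ has finite image when $X$ is finite. The model of Proposition 14 satisfies both identities, which gives the converses. ∎

**Corollary 16 (Finite satisfiability).** *Finite satisfiability is undecidable for the sentences $\forall x\forall y\,(s\approx t\wedge u\not\approx v)$ over $\{\cdot,o\}$, and for the sentences $\forall x\forall y\forall z\,(s\approx t\wedge u\not\approx v)$ over $\{\cdot\}$.*

*Proof.* Conjoin $E_{G,w}$ with the inequation $u\not\approx v$ for the terms of Definition 11. In the second case, replace $o$ by $\kappa(z)$ throughout. Every model of the resulting sentence is nontrivial, and the model of Proposition 14 satisfies it. Apply Theorem 15 and Slobodskoi's theorem. ∎

### 5.3 Classification

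We can now locate the boundary of decidability exactly. The last case of the proof is the linear-model argument for two variables, whose conclusion is due to Austin [2].

**Theorem 17 (Classification).** *Fix a finite signature and a number $k$. Consider the problems whether a given identity with at most $k$ variables has a nontrivial model, and whether it has a nontrivial finite model. Both are undecidable if the signature has a symbol of arity at least two and*

- *$k\ge3$, or*
- *$k=2$ and the signature has a constant.*

*In all other cases the two problems coincide and are decidable.*

*Proof.* If $f$ has arity at least two, then every magma operation can be realized as $f(x,y,\dots,y)$. So undecidability follows from Theorem 15 and the results quoted in Section 2.2.

Consider the other cases. If neither side of the identity is a variable, it holds in $\{0,1\}$ with all operations and constants equal to $0$. So let the identity be $t\approx x$. If $x$ does not occur in $t$, every model is trivial. We show that otherwise there is a nontrivial finite model.

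Suppose first that $x$ is the only variable of $t$. This is always so if $k\le1$, or if all arities are at most one. Then take $\{0,1\}$, with all constants equal to $0$ and every other operation equal to the maximum.

In the remaining case there are no constants, and $t$ contains exactly two variables $x,y$. Put $x\circ y=\alpha x+(1-\alpha)y$. Interpret unary symbols as the identity map, and each symbol of higher arity as $x_1\circ(x_2\circ\cdots)$. Then $t=P(\alpha)x+(1-P(\alpha))y$ for an integer polynomial $P$.

Both variables occur in $t$, so $0<P(1/2)<1$ and $P$ is not constant. Choose an integer $a$ with $P(a)-1\ne\pm1$, and a prime $\ell$ that divides $P(a)-1$. Then $\mathbb Z/\ell$ with $\alpha=a$ is a model. ∎

**Remark 18.** Let $G$ be a finitely presented group that is not residually finite, and let $w\ne1$ vanish in all its finite quotients. Then $E_{G,w}$ has an infinite model but no nontrivial finite one. So Austin's theorem fails once a single constant is added.

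## 6 Conclusion

Satisfiability of one equation together with one inequation is undecidable already for two variables and one binary symbol. For the existence of nontrivial models, finite or not, we have determined the decidable cases for all signatures and all numbers of variables.

We leave two cases of Wirsing's class open. The first is one variable. A decision procedure for it would solve the word problem for one-relation monoids: the relation $s=t$ implies $u=v$ iff

$$\forall x\,\bigl(s(x)\approx t(x)\wedge u(e(x))\not\approx v(e(x))\bigr)$$

is unsatisfiable, where $e$ is a new unary symbol. Our method does not reach this case, because Lemma 3 needs a variable that does not occur in $\Phi$.

The second is finite satisfiability with two variables and no constants. Proposition 8 builds an infinite model, and Corollary 16 needs a constant or a third variable.

## References

1. S. I. Adian. Defining relations and algorithmic problems for groups and semigroups. *Proc. Steklov Inst. Math.* 85, 1966.
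2. A. K. Austin. Finite models for laws in two variables. *Proc. Amer. Math. Soc.* 17, 1966.
3. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.* 38, 1989.
4. W. W. Boone. The word problem. *Ann. of Math.* 70, 1959.
5. E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
6. R. D. Gray. Undecidability of the word problem for one-relator inverse monoids via right-angled Artin subgroups of one-relator groups. *Invent. Math.* 219, 2020.
7. G. Higman and B. H. Neumann. Groups as groupoids with one law. *Publ. Math. Debrecen* 2, 1952.
8. H. R. Lewis and W. D. Goldfarb. The decision problem for formulas with a small number of atomic subformulas. *J. Symbolic Logic* 38, 1973.
9. W. D. Maurer and J. L. Rhodes. A property of finite simple non-abelian groups. *Proc. Amer. Math. Soc.* 16, 1965.
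10. R. McKenzie. On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model. *J. Symbolic Logic* 40, 1975.
11. G. F. McNulty. The decision problem for equational bases of algebras. *Ann. Math. Logic* 10, 1976.
12. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. P. S. Novikov. On the algorithmic unsolvability of the word problem in group theory. *Trudy Mat. Inst. Steklov* 44, 1955.
14. C.-F. Nyberg-Brodda. The word problem for one-relation monoids: a survey. *Semigroup Forum* 103, 2021.
15. P. Perkins. Unsolvable problems for equational theories. *Notre Dame J. Formal Logic* 8, 1967.
16. A. M. Slobodskoi. Unsolvability of the universal theory of finite groups. *Algebra and Logic* 20, 1981.
17. A. Tarski. Equational logic and equational theories of algebras. In *Contributions to Mathematical Logic*. North-Holland, 1968.
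18. M. Wirsing. Das Entscheidungsproblem der Klasse von Formeln, die höchstens zwei Primformeln enthalten. *Manuscripta Math.* 22, 1977.

## A Proof of Proposition 8

**The carrier.** Let $\mathbb F$ be the free group on $h,M$, and put

$$X=(H\times\mathbb N)\sqcup(\mathbb F\times\mathbb N).$$

Let $\eta$ and $\mu$ be left multiplication by $h$ and by $M$, respectively. The fixed points of $\eta\mu^3\eta\mu^K$ form exactly the set $Y=H\times\mathbb N$. Put $Z=\{1\}\times\mathbb N\subseteq Y$, where $1$ is the identity of $H$, that is, the origin of $\mathbb Z^2$.

**The symbols $a$, $c$ and $\cdot$.** Let $\Pi$ be the group generated by $\mu$ and all finitary permutations of $X$. It is countably infinite, so we can choose a bijection $u\mapsto\pi_u$ from $X$ onto $\Pi$. Let $a\colon X\to Z$ be a bijection.

Define $a(u)\cdot z=\pi_u(z)$. Let $c(a(u))$ be the index of $\pi_u^{-1}\mu$, and define $c$ arbitrarily outside $Z$. For $x\notin Z$, let $x\cdot z$ be an element different from $\mu(x)$, for all $z$.

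Then $N_u=\pi_u$ and $M_u=\mu$ for all $u$. So the algebra is normal, with $M=\mu$. Moreover, $\mathsf{Seed}(x)$ holds iff $x\in Z$.

**The symbols $g_j$ and $f$.** Choose permutations $\gamma_j$ of $X$ with

$$\gamma_j(Y)=(L_j\times\mathbb N)\cup(\mathbb F\times\{0\}).$$

They exist because both sides are infinite and have infinite complement. Put $g_j=\gamma_{j-1}^{-1}\gamma_j$, with $\gamma_0=\mathrm{id}$. Let $f$ be the unique permutation for which the word $h$ denotes $\eta$.

Now $\mathsf Y(x)$ holds iff $x\in Y$, and (3) is valid on $Y$. For $z\in Y$ and $v\in\mathbb Z^2$ we obtain

$$\mathsf Y(\delta_jw_v(z))\iff vz\in\gamma_j(Y)\iff vz\in L_j\times\mathbb N. \tag{5}$$

Taking $z=a(x)\in Z$ gives the required failure when $v\notin L_j$.

**No trigger holds outside $Y$.** For the first two triggers, this is the invariance of $Y$ under $h$ and $M$. For the third, it follows from $Z\subseteq Y$. For the fourth, it follows from $Z\subseteq L_1\times\mathbb N\subseteq\gamma_1(Y)$.

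Suppose that the trigger of a clause (1) holds at $x$, and put $z=\gamma_i(x)\in Y$. By (5), $v_tz\in L_{j_t}\times\mathbb N$ for $t=1,\dots,l$. Since $l\ge1$, we have $z\in\mathbb Z^2\times\mathbb N$. The clause then gives $z\in L_i\times\mathbb N\subseteq\gamma_i(Y)$, so $x\in Y$.

**The symbols $\sigma_{i,t}$.** These do not occur in the triggers, so we may still choose them freely. We need, for every $x$,

$$\omega(M^K(x))=h^{-1}M^{-3}h^{-1}(x). \tag{6}$$

Let $\iota$ be the index of the identity permutation. For $x\in Y$, put $\sigma_{i,t}(x,z)=\iota$ for all $i,t,z$. Then $\omega=\mathrm{id}$ at $x$, and (6) is the equation $r(x)=x$.

For $x\notin Y$, the points $M^K(x)$ and $h^{-1}M^{-3}h^{-1}(x)$ are distinct. Choose a 3-cycle $\theta$ that maps the first to the second. The commutator of two 3-cycles that share exactly one point is a 3-cycle, and all 3-cycles are conjugate. By induction, we can therefore write

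$$\theta=[\dots[\theta_1,\theta_2],\dots,\theta_\ell]$$

with 3-cycles $\theta_i$.

For each $i$, choose a $t$ such that $p_{i,t}$ and $q_{i,t}$ have different values at $x$. Let $\sigma_{i,t}(x,p_{i,t}(x))$ be the index of $\theta_i$. Let all other values of the $\sigma$-symbols with first argument $x$ be $\iota$. Then $\Delta_i=\theta_i$ and $\omega=\theta$ at $x$, so (6) holds.

By Lemma 4 and (6), $\Phi=h\Theta h=M^{-3}$. By Lemma 3, the algebra satisfies $E(\Phi)$. ∎

## B Proof of Proposition 14

**The carrier.** Take sets $D_1,D_2$ of *digits*, put $D=D_1\cup D_2\cup\{g\}$, and form the disjoint union

$$V=\mathcal N\sqcup\{*,k_0,k_1\}\sqcup D_1\sqcup D_2\sqcup\{t_e\mid e\in D\}.$$

We choose $|D_1|=|D_2|=d$ with $d\ge|Q|$ and $d^2\ge2|V|$. If $Q$ is finite, then $|V|=4d+|\mathcal N|+4$, so a sufficiently large finite $d$ will do. Otherwise take $d=\aleph_0$.

Let $X=V\times\{0,1\}$, and identify $V$ with $V\times\{0\}$. Choose an injection $(\rho_1,\rho_2)\colon X\to D_1\times D_2$.

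Embed $Q$ into $V$ so that $1\mapsto\varepsilon$ and $w\mapsto g$. Let $G$ act by left multiplication on the image, and trivially on the rest of $V$. We denote the action of a letter $s$ by $\hat s$.

**The multiplication.** Define maps $p,q,b\colon X\to X$ by

$$(p,q,b)(x)=\begin{cases}(s,t,r')&\text{if }x=r=sts't'\in R,\\ (t_e,\varepsilon,e)&\text{if }x=e\in D,\\ (\varepsilon,\varepsilon,\varepsilon)&\text{otherwise.}\end{cases}$$

The constant $o$ denotes $\nu_0$. Products are given by the following table, where $(*\ e)$ is a transposition of $V$.

| Left factor | Products |
|---|---|
| $o$ | $o\cdot\nu_i=\nu_{i+1}$, whenever $\nu_{i+1}$ exists |
| $f\in F$ | $f\cdot x=f(x)$ |
| $s\in\Sigma$ | $s\cdot(z,i)=(\hat s(z),\,1-i)$ |
| $t_e$ | $t_e\cdot(z,i)=((*\ e)(z),\,1-i)$ |
| in $D_1$ | $\rho_1(x)\cdot\rho_2(x)=x$ |
| $k_0$ or $k_1$ | $k_0\cdot k_0=k_1$ and $k_0\cdot k_1=k_1\cdot k_0=o$ |

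All other products equal $k_0$.

Every name denotes the element it names, and the table equations hold. Since $n$ is even, the term $u$ denotes $g$ and the term $v$ denotes $\varepsilon$. In particular, $u\ne v$.

**Normality.** Each $N_x$ preserves the second coordinate. On the first coordinate it acts as $\hat s\hat t$ if $x=sts't'\in R$, as $(*\ e)$ if $x=e\in D$, and as the identity otherwise. In all three cases $N_xN_{b(x)}=\mathrm{id}$. So the algebra is normal with $M=\mathrm{id}$, and $\langle\omega\rangle(z)=\omega(z)$ by Lemma 4.

**Gluing terms.** Suppose that two ground terms $c$ and $c'$ denote the same element. Fix $x$ and $j$, and put $e=\rho_j(x)$ and $e_0=\rho_j(c)$. We claim that the commutator $[\alpha_j,\beta_j]$ in $\Psi_{c,c'}$ maps $e_0$ to $e$.

If $e=e_0$, then $\alpha_j=\mathrm{id}$ and the claim is clear. Otherwise $\alpha_j=(*\ e)(*\ e_0)$ acts on $V$ as the cycle $e_0\mapsto e\mapsto *\mapsto e_0$. Its conjugate $\beta_j$ acts as the cycle $e_0\mapsto e\mapsto g\mapsto e_0$. Applying $\beta_j^{-1},\alpha_j^{-1},\beta_j,\alpha_j$ in turn gives

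$$e_0\mapsto g\mapsto g\mapsto e_0\mapsto e.$$

Hence $\Psi_{c,c'}(x)=\rho_1(x)\cdot\rho_2(x)=x$. Since the table equations hold, induction gives $\Phi_i=\mathrm{id}$ for all $i$.

**The collapsing term.** Here $N_u$ acts as $(*\ g)$, and $N_v=\mathrm{id}$. With $e=\rho_j(x)$, the word $\xi_j$ acts as $(*\ e)(*\ g)(*\ e)=(e\ g)$, which maps $g$ to $e$. So $\Omega=\mathrm{id}$ as well. Thus $\Phi=\mathrm{id}=M^{-3}$, and $E_{G,w}$ holds by Lemma 3.

**The term $\kappa$.** The squaring map $S$ behaves as follows:

- It sends $o$ into $\mathcal N\setminus\{o\}$.
- It sends $F$ into $\{\varepsilon\}\cup D_1\cup D_2$.
- It sends $\Sigma$ and all $t_e$ into $V\times\{1\}$.
- It sends every other element into $\{k_0,k_1\}$, and it swaps $k_0$ and $k_1$.

Hence $\{S^4(z),S^5(z)\}=\{k_0,k_1\}$ for every $z$, and $\kappa(z)=o$. ∎
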